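# The exact mixing profile of randomly twisted hypercubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baran and Šarković proved that random walk on the randomly twisted hypercube with $2^n$ vertices has mixing time of order $n$ and no cutoff, when all matchings in the construction are independent. We determine the limit profile in total variation, in separation and in every $L^p$. We allow arbitrary dependence between matchings of the same generation, which includes the duplicube. For $\varepsilon<1/8$ we find the mixing time with no error term: for the simple walk it equals $\lceil \log(2\varepsilon)/\log(1-2/n)\rceil$ with high probability. We also determine the expected cover time of every twisted hypercube up to $o(2^n)$.

## 1. Introduction

### The model

Let $V=\{0,1\}^n$ and $N=2^n$, and let $\pi$ be the uniform measure on $V$. A *$k$-block* is a set of $2^k$ vertices obtained by fixing coordinates $k+1,\dots,n$. For $k\ge1$, its two *halves* are the $(k-1)$-blocks it contains.

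A *twisted hypercube* is obtained by placing a perfect matching between the halves of every $k$-block, for $k=1,\dots,n$. These edges have *type $k$*. Write $M_kx$ for the type-$k$ neighbour of $x$, and also write $M_k$ for the corresponding permutation matrix. The adjacency matrix is $A=M_1+\dots+M_n$.

For fixed $\alpha\in(0,1)$ we consider random twisted hypercubes with the following property.

> **(H$_\alpha$)** For every $k>\alpha n$ and every $k$-block, the matching between its halves is uniform, conditionally on the graphs induced on the two halves.

This holds for every $\alpha$ in the *independent model* of Dudek et al. [6], where all matchings are uniform and independent. It also holds for every $\alpha$ in the general model of Benjamini, Dikstein, Gross and Zhukovskii [3], where the two halves of a block may have any joint distribution. An example is the *duplicube*, in which the halves are identical. Edges of type at most $\alpha n$ are unrestricted.

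Let $P=(1-\kappa)I+\kappa A/n$, with $\kappa=1$ for the simple walk and $\kappa=\frac12$ for the lazy walk. We write $\|\cdot\|_{L^p}$ for norms with respect to $\pi$, and $\|\cdot\|_p$ for norms with respect to counting measure. Put
$$h_t(x,y)=NP^t(x,y),\qquad d_x(t)=\tfrac12\|h_t(x,\cdot)-1\|_{L^1},\qquad \operatorname{sep}_x(t)=1-\min_y h_t(x,y),$$
and $t_{\rm mix}(\varepsilon)=\min\{t:\max_xd_x(t)\le\varepsilon\}$. Rescaled time is $c(t)=\kappa t/n$, and we always write $q=e^{-c}$. "Whp" means with probability tending to 1 as $n\to\infty$.

### Previous results

Benjamini et al. [3] showed that the second eigenvalue of $A$ is always $n-2$. They noted that the lazy mixing time lies between orders $n$ and $n\log n$, and asked whether it is $o(n\log n)$ whp.

The best result known to us is due to Baran and Šarković [1], and concerns the independent model. For both walks they proved that whp $t_{\rm mix}(\varepsilon)=\Theta_\varepsilon(n)$, with unspecified constants, and that there is no cutoff. They also proved that the absolute relaxation time is $\Theta(n)$ and the cover time is $\Theta(n2^n)$. We know of no earlier $o(n\log n)$ mixing bound for the duplicube or for the general model.

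### New results

Define
$$\varphi_m(c)=2^{-m}q^2\sum_{i=0}^{m-1}(2q)^i,\qquad \Phi(c)=\sup_{m\ge1}\varphi_m(c).$$
The function $\Phi$ is a continuous decreasing bijection from $[0,\infty)$ to $(0,1]$.

**Theorem 1 (limit profiles).** Assume (H$_\alpha$) for some $\alpha<1$. Then, in probability,
$$\sup_{t\ge0}\max_x\big|d_x(t)-\Phi(\kappa t/n)\big|\to0,\qquad \sup_{t\ge0}\max_x\big|\operatorname{sep}_x(t)-e^{-2\kappa t/n}\big|\to0 .$$
In particular, $t_{\rm mix}(\varepsilon)/n\to\Phi^{-1}(\varepsilon)/\kappa$ in probability for every $\varepsilon\in(0,1)$.

For example, $\Phi^{-1}(1/4)=0.4196\ldots$, corresponding to the real root of $2q^3+q^2=1$. Theorem 1 contains the mixing theorem of [1] and answers the question of [3] for their general model. It also shows that randomly twisting an arbitrarily small top fraction of the levels of the ordinary hypercube already produces this profile.

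After time $n\log 2/\kappa$ there is an exact formula.

**Theorem 2 (exact mixing time).** Assume (H$_{1/5}$), and fix $c_0>\log2$ and $\varepsilon_0\in(0,1/8)$. Whp,
$$d_x(t)=\tfrac12(1-2\kappa/n)^t\qquad\text{for all $x$ and all $t\ge c_0n/\kappa$},$$
and
$$t_{\rm mix}(\varepsilon)=\left\lceil\frac{\log (2\varepsilon)}{\log(1-2\kappa/n)}\right\rceil\qquad\text{simultaneously for all }0<\varepsilon\le\varepsilon_0 .$$
The absolute relaxation time is whp exactly $n/(2\kappa)$. The constants $\log 2$ and $1/8$ are best possible.

Both theorems come from a description of the transition kernel. Let $D(x,y)$ be the largest $j\le n$ such that $x$ and $y$ lie in a common $(n-j)$-block. Set
$$\psi_j=2^j\big(\mathbf 1_{\{D>j\}}-\mathbf 1_{\{D=j\}}\big),\qquad H_c=1+\sum_{j=0}^{n-1}q^{j+2}\psi_j. \tag{1}$$
If $D(x,y)=j<n$, then $H_c(x,y)=f_j(c)$, where
$$f_j(c)=1+q^2\Big(\sum_{i<j}(2q)^i-(2q)^j\Big)=(1-q^2)(2q)^j+(1-q)^2\sum_{i<j}(2q)^i. \tag{2}$$
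Let $\mathbf D$ be a random variable with $\mathbb P(\mathbf D=j)=2^{-j-1}$ for $j\ge0$. Let $\Phi_p(c)\in[0,\infty]$ be the $L^p$ norm of $f_{\mathbf D}(c)-1$.

**Theorem 3 (local limit theorem and $L^p$ profiles).** Assume (H$_{1/5}$) and let $1\le p\le\infty$.

1. If $c_0>(1-1/p)\log2$, then, in probability,
$$\sup_{t:\,c(t)\ge c_0}\ \max_x\|h_t(x,\cdot)-H_{c(t)}(x,\cdot)\|_{L^p}\to0. \tag{3}$$
2. If $c(t_n)\to c\in(0,\infty)$, then $\|h_{t_n}(x,\cdot)-1\|_{L^p}\to\Phi_p(c)$ in probability, uniformly in $x$. The limit is finite if and only if $c>(1-1/p)\log2$.

Where they are finite, $\Phi_2(c)^2=q^4/(1-2q^2)$ and $\Phi_\infty(c)=q^2/(1-2q)$. Thus the $L^\infty$ mixing time at level $\varepsilon$ is asymptotic to $\frac n\kappa\log\big(1+\sqrt{1+1/\varepsilon}\big)$.

The last result requires no randomness. For the ordinary hypercube, precise cover time asymptotics are due to Matthews [11].

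**Theorem 4 (cover time).** Uniformly over all twisted hypercubes and starting vertices, the expected cover time is
$$\kappa^{-1}2^n\big((n+1)\log2+\gamma+o(1)\big),$$
where $\gamma$ is Euler's constant.

### Method

The main step is an $\ell^p$ bound on the transition kernel (Proposition 7). We prove it by adding one edge type at a time and showing that each type costs a factor $1+O(1/n)$. The probabilistic input is a version of the deletion method of Rödl and Ruciński [12]; see also Janson and Ruciński [8]. It is applied inside one block at a time, so dependence between blocks is irrelevant. This step replaces the quasi-tree coupling of [1].

We then prove a sharp pointwise lower bound by joining two spread-out distributions across a random matching. That idea appears in Ben-Hamou and Salez [2] and in [1].

Throughout, $n$ is sufficiently large in terms of all fixed parameters, and $\theta=1-1/p$.

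## 2. The limit kernel

Let $\Pi_k$ be the operator that averages over $k$-blocks. Then $\psi_j/N=\Pi_{n-j-1}-\Pi_{n-j}$. These are mutually orthogonal projections that annihilate constants. Hence $H_c(x,\cdot)$ has $\pi$-mean 1, and
$$H_{c+c'}(x,y)=\langle H_c(x,\cdot),H_{c'}(y,\cdot)\rangle_\pi. \tag{4}$$
Also $H_c\ge0$, by (2) off the diagonal and by (1) on it.

Since $\|\psi_j(x,\cdot)\|_{L^p}=2^{\theta j}$, we have
$$\|H_c(x,\cdot)-1\|_{L^p}\le q^2\sum_{j\ge0}(2^\theta q)^j. \tag{5}$$
The right side is finite for $c>\theta\log2$ and tends to 0 as $c\to\infty$.

Under $\pi$, the variable $D(x,\cdot)$ has the law of $\min(\mathbf D,n)$. So $H_c(x,\cdot)-1$ has the law of the sum of the first $n$ terms of
$$f_{\mathbf D}(c)-1=\sum_{j\ge0}q^{j+2}2^j\big(\mathbf 1_{\{\mathbf D>j\}}-\mathbf 1_{\{\mathbf D=j\}}\big).$$
This series converges absolutely in $L^p$ when $c>\theta\log2$. For such $c$,
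$$\|H_c(x,\cdot)-1\|_{L^p}\to\Phi_p(c). \tag{6}$$
The formula for $\Phi_2$ follows by orthogonality, and the formula for $\Phi_\infty$ follows from (2).

For $c>0$ and $1\le m\le n$, termwise integration gives
$$\int_{\{D(x,\cdot)\ge m\}}(H_c(x,\cdot)-1)\,d\pi=\mathbb E\big[(f_{\mathbf D}(c)-1)\mathbf 1_{\{\mathbf D\ge m\}}\big]=\varphi_m(c). \tag{7}$$
Moreover $f_{j+1}-f_j=2q^2(1-q)(2q)^j>0$. Thus $\{f_{\mathbf D}>1\}$ has the form $\{\mathbf D\ge m\}$, and $\Phi_1=2\Phi$.

Each $\varphi_m$ is continuous and strictly decreasing. We have $\varphi_m(c)\le m\max(q,\frac12)^m$, so $\varphi_m\to0$ as $m\to\infty$, uniformly on $[c_0,\infty)$ for each $c_0>0$. Also $\varphi_m(0)=1-2^{-m}$ and $\varphi_m\le q^2$. These facts give the properties of $\Phi$ stated before Theorem 1.

## 3. An upper bound in $\ell^p$

### Short times

The first lemma uses a standard way of bounding the spectral radius by orienting edges; see, for example, Hayes [7]. For related bounds on the ordinary hypercube, see [4].

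**Lemma 5.** In every twisted hypercube, for all $t\ge1$ and all $x,y$,
$$(A/n)^t(x,y)\le\Big(\frac{4t\log_2(n+1)}n\Big)^{t/2}.$$

*Proof.* Let $U$ be the ball of radius $t$ around $x$, so $|U|\le(n+1)^t$. A type-$k$ edge inside $U$ joins the two halves of a $k$-block. Orient it away from the half containing fewer points of $U$, breaking ties arbitrarily.

If $z\in U$ has an outgoing edge of type $k$, then its $k$-block contains at least twice as many points of $U$ as its $(k-1)$-block. So every out-degree is at most $\log_2|U|$.

The matrix $O$ of this orientation has row sums at most $\log_2|U|$ and column sums at most $n$. Its operator norm is therefore at most $\sqrt{n\log_2|U|}$. Finally, $A^t(x,y)\le\|O+O^{\mathsf T}\|^t$. ∎

### A deletion lemma

When we count traversals of an edge, both directions are counted.

**Lemma 6.** Assume (H$_\alpha$). Whp the following holds for all $k>\alpha n$, all $1\le t\le n^2$, and all $x,y$ in a common $k$-block $B$. There is a set $R=R(k,t,x,y)$ of at most $n^4$ type-$k$ edges such that at most $8tk^{t-1}2^{-k}$ walks of length $t$ from $x$ to $y$ in $B$ traverse some type-$k$ edge outside $R$ exactly once.

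*Proof.* Fix $k,t,x,y$ and condition on the graphs induced on the halves of $B$. Let $M$ be the uniform matching between the halves.

A *cross pair* is a pair of vertices in opposite halves of $B$. A *candidate* is a walk each of whose steps is either an edge inside a half or a cross pair. Write $R(\omega)$ for the set of cross pairs used by a candidate $\omega$, and call $\omega$ *present* if $R(\omega)\subseteq M$.

For a set $R$ of cross pairs, let $\Gamma(R)$ be the set of candidates of length $t$ from $x$ to $y$ that traverse some cross pair outside $R$ exactly once. Let $Z(R)$ be the number of present members of $\Gamma(R)$. We claim that for every partial matching $R$ with $|R|\le n^4-t$,
$$\mathbb E[Z(R)\mid R\subseteq M]\le\mu:=4tk^{t-1}2^{-k}. \tag{8}$$

Each $\omega\in\Gamma(R)$ can be written as $\omega'e\,\omega''$, where $e$ is a cross pair outside $R'=R\cup R(\omega')\cup R(\omega'')$. As $|R'|\le n^4$,
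$$\mathbb P(R'\cup\{e\}\subseteq M)\le\frac{\mathbb P(R'\subseteq M)}{2^{k-1}-n^4}\le4\cdot2^{-k}\,\mathbb P(R'\subseteq M).$$
The pair $(\omega',\omega'')$ determines $e$. So the left side of (8) is at most $4\cdot 2^{-k}$ times the conditional expected number of pairs of present candidates $(\omega',\omega'')$ of total length $t-1$, with $\omega'$ starting at $x$ and $\omega''$ ending at $y$. The graph on $B$ is $k$-regular, so there are always exactly $tk^{t-1}$ such pairs. This proves (8).

Let $Y$ count sequences $(\omega_1,\dots,\omega_{n^2})$ of present candidates such that
$$\omega_i\in\Gamma\big(R(\omega_1)\cup\dots\cup R(\omega_{i-1})\big)\quad\text{for every }i.$$
Summing over $\omega_{n^2},\dots,\omega_1$ in turn and applying (8) gives $\mathbb EY\le\mu^{n^2}$.

Suppose that $Z(R)>2\mu$ for every $R\subseteq M$ with $|R|\le n^4$. Then there are more than $2\mu$ choices for each successive $\omega_i$, so $Y>(2\mu)^{n^2}$. By Markov's inequality this has probability at most $2^{-n^2}$. A union bound over the at most $n^34^n$ choices of $(k,t,x,y)$ finishes the proof. ∎

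### The induction over types

**Proposition 7.** Fix $\alpha\in(0,1)$, $p\in(1,\infty)$ and $C_0\ge1$. There is a constant $C$ such that, on the event of Lemma 6, for all $x$ and all $0\le t\le C_0n$,
$$N^\theta\,\|(A/n)^t(x,\cdot)\|_p\le C\Big(N^\theta\alpha^t+\sum_{j=0}^{n-1}2^{\theta j}(1-j/n)^t\Big). \tag{9}$$

*Proof.* Put
$$S_k=(M_1+\dots+M_k)/n,\qquad u_k(t)=\max_x\|S_k^t(x,\cdot)\|_p.$$
The matrix $S_k$ is symmetric and nonnegative, with row sums $k/n$. Hence $u_k(0)=1$ and $u_k(t+1)\le(k/n)u_k(t)$. Also $u_k(t)\le u_n(t)$, and for $t\ge1$ every entry of $S_k^t$ is at most $1/n$.

Let $T=\lceil21/\theta\rceil$. A probability vector $v$ satisfies $\|v\|_p\le\|v\|_\infty^\theta$, so Lemma 5 gives
$$u_n(T)\le n^{-\theta T/3}\le n^{-7}. \tag{10}$$

**Step 1: a recursion.** Fix $k>\alpha n$, a vertex $x$, and $2T\le t\le C_0n$. Give each walk of length $\ell$ the weight $n^{-\ell}$. Then $S_k^t(x,y)$ is the total weight of the walks of length $t$ from $x$ to $y$ inside the $k$-block of $x$. Each such walk belongs to at least one of the following four classes. For each class we bound the $\ell^p$ norm of its total weight, as a function of $y$.

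*(a) Walks using no type-$k$ edge.* These contribute at most $u_{k-1}(t)$.

*(b) Walks traversing some type-$k$ edge outside $R(k,t,x,y)$ exactly once.* Their weight is at most $(8t/k)2^{-k}(k/n)^t$ for each of the $2^k$ possible endpoints. They contribute at most
$$(8C_0/\alpha)\,2^{-\theta k}(k/n)^t.$$

*(c) Walks traversing some type-$k$ edge at least twice.* If the first traversal goes from $z$ to $M_kz$, then the walk later revisits $z$. So it contains a closed subwalk that starts with a type-$k$ step and has length $a+1$ for some $a\ge1$. Deleting this subwalk leaves a walk from $x$ to $y$ of length $b=t-1-a$.

There are $b+1$ positions at which the closed subwalk can be reinserted. At a vertex $z$, the possible closed subwalks have total weight $\frac1nS_k^a(M_kz,z)\le\frac1n\min\{\frac1n,u_k(a)\}$. So this class contributes at most
$$\sum_{\substack{a+b=t-1\\a\ge1}}\frac{b+1}n\min\Big\{\frac1n,u_k(a)\Big\}\,u_k(b). \tag{11}$$

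*(d) Walks using an edge of $R(k,t,x,y)$.* Let $U_y$ be the set of endpoints of these edges, so $|U_y|\le2n^4$. The weight of the class is at most $\frac1n\sum_{a+b=t-1}F_{a,b}(y)$, where
$$F_{a,b}(y)=\sum_{z\in U_y}S_k^a(x,z)\,S_k^b(M_kz,y).$$
We bound $F_{a,b}$ in two ways. First, $F_{a,b}\le(S_k^aM_kS_k^b)(x,\cdot)$. This vector is the image of a row of $S_k^a$ under an $\ell^p$ contraction. It is also a nonnegative combination of rows of $S_k^b$ with total coefficient at most 1. Hence $\|F_{a,b}\|_p\le\min\{u_k(a),u_k(b)\}$.

Second, Hölder's inequality gives
$$F_{a,b}(y)^p\le(2n^4)^{p-1}\sum_{z\in V}S_k^a(x,z)^p\,S_k^b(M_kz,y)^p.$$
Summing over $y$ yields $\|F_{a,b}\|_p\le2n^4u_k(a)u_k(b)$. So this class contributes at most
$$\frac1n\sum_{a+b=t-1}\min\{u_k(a),\,u_k(b),\,2n^4u_k(a)u_k(b)\}. \tag{12}$$

For a given pair $(a,b)$, the terms of (11) and (12) add up to at most

- $(C_0+1)u_k(b)/n$ if $a<T$;
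- $(T+1)u_k(a)/n$ if $b<T$;
- $3n^3u_k(a)u_k(b)$ if $a,b\ge T$.

With $C_1=8C_0/\alpha+T+2$, we obtain
$$u_k(t)\le u_{k-1}(t)+C_12^{-\theta k}\Big(\frac kn\Big)^t+\frac{C_1}n\sum_{r=1}^{T}u_k(t-r)+3n^3\sum_{\substack{a+b=t-1\\a,b\ge T}}u_k(a)u_k(b). \tag{13}$$
All time arguments on the right are at least $T$.

**Step 2: solving the recursion.** Let $k_0=\lfloor\alpha n\rfloor$ and $\rho=\alpha/2$, so that $\rho\le k_0/n$. For $k_0\le k\le n$ define
$$g_k(t)=n^{-6}(k_0/n)^t+C_1\sum_{i=k_0+1}^k2^{-\theta i}(i/n)^t.$$
This is the $t$-th moment of a positive measure on $[\rho,1]$ of total mass at most $2n^{-6}$. Therefore
$$g_k(t-r)\le\rho^{-r}g_k(t),\qquad g_k(a)g_k(b)\le2n^{-6}g_k(a+b). \tag{14}$$
The second inequality follows by integrating $(v^a-w^a)(v^b-w^b)\ge0$ against two copies of that measure.

Let $K=C_1T\rho^{-T}+1$ and $\Lambda_k=(1-K/n)^{-(k-k_0)}$, so that $1\le\Lambda_k\le e^{2K}$. We claim that
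$$u_k(t)\le\Lambda_kg_k(t)\qquad(k_0\le k\le n,\ \ T\le t\le C_0n). \tag{15}$$
We use induction on $k$, and for each $k$ induction on $t$.

If $k=k_0$, then (10) gives $u_{k_0}(t)\le n^{-7}(k_0/n)^{t-T}\le g_{k_0}(t)$. If $T\le t<2T$, then $u_k(t)\le n^{-7}\le n^{-6}\rho^{2T}\le g_k(t)$.

In the remaining cases apply (13). By the induction hypothesis and the definition of $g_k$, its first two terms sum to at most $\Lambda_{k-1}g_k(t)$. By (14), the third term is at most $\frac{K-1}n\Lambda_kg_k(t)$, and the fourth is at most
$$3n^3\cdot C_0n\cdot\Lambda_k^2\cdot2n^{-6}\rho^{-1}g_k(t)\le\frac1n\Lambda_kg_k(t).$$
Since $\Lambda_{k-1}+\frac Kn\Lambda_k=\Lambda_k$, this proves (15).

Taking $k=n$ and substituting $i=n-j$ gives (9) for $t\ge T$. For $t<T$, use $u_n(t)\le1\le\alpha^{-T}\alpha^t$. ∎

From now on, let $\sigma=1$ if $\alpha\le1/5$, and let $\sigma=1-\alpha$ otherwise.

**Corollary 8.** Assume (H$_\alpha$). Let $1<p<\infty$ and $\sigma c_0>\theta\log2$. There is a constant $C$ such that whp $\|h_t(x,\cdot)\|_{L^p}\le C$ for all $x$ and all $t$ with $c(t)\ge c_0$.

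*Proof.* The norm equals $N^\theta\|P^t(x,\cdot)\|_p$ and is nonincreasing in $t$. So it suffices to treat $t=\lceil c_0n/\kappa\rceil$.

The matrix $P^t$ is the average of $(A/n)^r$ over $r\sim\mathrm{Bin}(t,\kappa)$. Averaging (9) gives
$$\|h_t(x,\cdot)\|_{L^p}\le C\Big(2^{\theta n}\big(1-\kappa(1-\alpha)\big)^t+\sum_{j<n}2^{\theta j}(1-\kappa j/n)^t\Big).$$
We have $1-\kappa(1-\alpha)\le e^{-\kappa\sigma}$. For $\alpha\le1/5$ this uses $1/5<e^{-1}$ and $3/5<e^{-1/2}$. So the bracket is at most $2^{\theta n}e^{-\sigma c_0n}+\sum_{j\ge0}2^{\theta j}e^{-c_0j}$, which is bounded. ∎

## 4. A pointwise lower bound

We use the following inequality of Chatterjee [5, Proposition 1.1]. If $a_{ij}\in[0,1]$, $\tau$ is a uniform random permutation and $W=\sum_ia_{i\tau(i)}$, then for all $v>0$,
$$\mathbb P(|W-\mathbb EW|\ge v)\le2\exp\Big(-\frac{v^2}{4\mathbb EW+2v}\Big). \tag{16}$$

Let $Q_k=(M_1+\dots+M_{k-1})/(k-1)$. This is the simple random walk inside the $(k-1)$-blocks.

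**Lemma 9.** Assume (H$_\alpha$). Fix $\delta\in(0,1)$ and $J\ge1$, and put $s=\lceil\delta n\rceil$. Whp, for all $k>n-J$ and all $x,y$ in opposite halves of a $k$-block,
$$(Q_k^sM_kQ_k^s)(x,y)\ge(1-\delta)\,2^{-(k-1)}.$$

*Proof.* Choose $p>1$ with $\theta\log2<\sigma\delta$. Entrywise, $Q_k^s\le(\frac n{k-1})^s(A/n)^s$, and the prefactor is bounded. So Corollary 8 for the simple walk shows that whp $\|Q_k^s(x,\cdot)\|_p=O(N^{-\theta})$, uniformly in $x$ and $k>n-J$.

Define
$$w_x(z)=Q_k^s(x,z)\,\mathbf 1\{Q_k^s(x,z)\le N^{-3/4}\}.$$
On the above event,
$$1-\|w_x\|_1\le N^{3(p-1)/4}\|Q_k^s(x,\cdot)\|_p^p=O(N^{-(p-1)/4}). \tag{17}$$

Now fix $k,x,y$ and condition only on the graphs induced on the two halves. This determines $w_x$ and $w_y$. Put
$$W=N^{3/2}\sum_zw_x(z)w_y(M_kz),\qquad \nu=N^{3/2}2^{-(k-1)}\ge\sqrt N.$$
Then $W$ has the form required in (16), with conditional mean $\nu\|w_x\|_1\|w_y\|_1\le\nu$. Hence
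$$W\ge\nu\big(\|w_x\|_1\|w_y\|_1-\delta/2\big)$$
except with probability at most $2\exp(-\delta^2\sqrt N/20)$.

Take a union bound over $k,x,y$ and intersect with the event on which (17) holds. Since $(Q_k^sM_kQ_k^s)(x,y)\ge N^{-3/2}W$, the lemma follows. ∎

**Proposition 10.** Assume (H$_\alpha$). Fix $0<c_0<c_1$, $J\ge1$ and $\eta>0$. Whp, for all $x,y$ and all $t$ with $c=c(t)\in[c_0,c_1]$,
$$h_t(x,y)+\eta\ \ge\ \begin{cases}f_{D(x,y)}(c)&\text{if }D(x,y)<J,\\[2pt] (1-q)^2\sum_{i<J}(2q)^i&\text{if }D(x,y)\ge J.\end{cases} \tag{18}$$

*Proof.* First let $\kappa=1$. Fix a graph satisfying Lemma 9, for a small $\delta$ to be chosen later. The types of the $t$ steps of the walk are independent and uniform on $\{1,\dots,n\}$.

Let $0\le i<J$ and $k=n-i$. Condition on the largest type used being $k$, and on the $r\ge1$ times at which it is used. The conditional transition matrix is
$$Q_k^{a_0}M_kQ_k^{a_1}\cdots M_kQ_k^{a_r},$$
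where $a_0,\dots,a_r$ are the lengths of the gaps.

Suppose that $a_0,a_1\ge s$. By Lemma 9, the distribution $(Q_k^{a_0}M_kQ_k^{a_1})(x,\cdot)$ dominates $1-\delta$ times the uniform distribution on the half of the $k$-block opposite to $x$. The matrix $Q_k$ preserves the uniform distribution on each half, and $M_k$ exchanges these two distributions. So the final distribution dominates $1-\delta$ times the uniform distribution on

- $\{y:D(x,y)=i\}$ if $r$ is odd;
- $\{y:D(x,y)>i\}$ if $r$ is even.

Both sets have $\pi$-measure $2^{-i-1}$.

If $\min(a_0,a_1)<s$, then type $k$ is used in the first $s$ steps, or in the last $s$ steps, or at two times at most $s$ apart. The unconditional probability of this is at most $2s/n+ts/n^2\le(2+c_1)s/n$.

The probability that the largest type is $k$ and $r$ is odd equals
$$\tfrac12\big[(\tfrac kn)^t-(\tfrac{k-2}n)^t\big]=\tfrac12q^i(1-q^2)+o(1).$$
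The probability that the largest type is $k$ and $r$ is even equals
$$\tfrac12\big[(\tfrac kn)^t+(\tfrac{k-2}n)^t\big]-(\tfrac{k-1}n)^t=\tfrac12q^i(1-q)^2+o(1).$$
Both estimates are uniform for $c\in[c_0,c_1]$. Summing over $i<J$ gives
$$h_t(x,y)\ge\sum_{i<J}(2q)^i\Big[(1-q^2)\mathbf 1_{\{D(x,y)=i\}}+(1-q)^2\mathbf 1_{\{D(x,y)>i\}}\Big]-O_{J,c_1}(\delta)-o(1).$$
By (2), the sum is the right side of (18). Taking $\delta$ small proves the result for $\kappa=1$.

For the lazy walk, $P^t$ is the average of $(A/n)^\ell$ over $\ell\sim\mathrm{Bin}(t,\frac12)$, and $|\ell/n-c|\le n^{-1/3}$ with probability $1-o(1)$. Apply the simple walk case on $[c_0/2,2c_1]$ with error $\eta/2$. The result follows because, for fixed $J$, the right side of (18) is bounded and uniformly continuous in $c$. ∎

## 5. Proofs of the mixing theorems

**Proposition 11.** Assume (H$_\alpha$). If $1\le p\le\infty$ and $\sigma c_0>\theta\log2$, then (3) holds.

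*Proof.* We first restrict to $c=c(t)\in[c_0,c_1]$, for an arbitrary fixed $c_1$.

*The case $p=1$.* Both $h_t(x,\cdot)$ and $H_c(x,\cdot)$ are probability densities. By Proposition 10 and (7), whp
$$\|h_t(x,\cdot)-H_c(x,\cdot)\|_{L^1}=2\|(H_c(x,\cdot)-h_t(x,\cdot))_+\|_{L^1}\le2\eta+2\big(2^{-J}+\varphi_J(c_0)\big)$$
for all such $t$ and all $x$. The right side can be made arbitrarily small.

*The case $1<p<\infty$.* Choose $r\in(p,\infty)$ with $\sigma c_0>(1-1/r)\log2$. By Corollary 8 and (5), the difference $h_t(x,\cdot)-H_c(x,\cdot)$ is whp uniformly bounded in $L^r$. Hölder interpolation between $L^1$ and $L^r$ gives convergence in $L^p$.

*The case $p=\infty$.* Put $a=\lfloor t/2\rfloor$ and $b=t-a$. Then $c(a),c(b)\ge c_0/2-o(1)$, so the case $p=2$ applies at both times. By symmetry of $P$,
$$h_t(x,y)=\langle h_a(x,\cdot),h_b(y,\cdot)\rangle_\pi.$$
Comparing this with (4), and using (5) and the Cauchy–Schwarz inequality, gives uniform convergence.

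It remains to treat $c(t)>c_1$. Given $\eta>0$, choose $c_1$ so that the right side of (5) is at most $\eta$ for all $c\ge c_1-1$. By the above, whp $\max_x\|h_t(x,\cdot)-1\|_{L^p}\le2\eta$ at $t=\lfloor c_1n/\kappa\rfloor$. This quantity is nonincreasing in $t$. So the norm in (3) is at most $3\eta$ at all later times. ∎

**Proof of Theorem 3.** Part 1 is Proposition 11 with $\sigma=1$. For $c>\theta\log2$, part 2 follows from part 1 and (6), where the convergence is locally uniform in $c$.

Suppose that $0<c\le\theta\log2$. If $p<\infty$, then $(2q)^p\ge2$, and (2) gives $f_j\ge(1-q^2)(2q)^j$. If $p=\infty$, then $2q\ge1$, and (2) gives $f_j\ge j(1-q)^2$. In either case $f_{\mathbf D}\notin L^p$. By Proposition 10, for each fixed $J$, whp
$$\min_x\|h_{t_n}(x,\cdot)\|_{L^p}\ge\|f_{\mathbf D}(c)\mathbf 1_{\{\mathbf D<J\}}\|_{L^p}-1 .$$
The right side tends to infinity with $J$. ∎

For the next two proofs, let $\chi(x)=(-1)^{x_n}$ and $\lambda=1-2\kappa/n$. Only type-$n$ edges change $\chi$, so $P\chi=\lambda\chi$. Also $\psi_0(x,y)=\chi(x)\chi(y)$. Hence
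$$\langle h_t(x,\cdot)-1,\psi_0(x,\cdot)\rangle_\pi=\lambda^t. \tag{19}$$
In particular $d_x(t)\ge\lambda^t/2$. Moreover, the average of $h_t(x,\cdot)$ over $\{D(x,\cdot)=0\}$ is $1-\lambda^t$, so $\operatorname{sep}_x(t)\ge\lambda^t$.

**Proof of Theorem 1.** Fix $c>0$ and let $t=\lfloor cn/\kappa\rfloor$. Proposition 11 with $p=1$, together with (6) and $\Phi_1=2\Phi$, gives $d_x(t)\to\Phi(c)$ in probability, uniformly in $x$.

For separation, we have $f_j(c)\ge f_0(c)=1-q^2$ for every $j$. Also
$$(1-q)^2\sum_{i<J}(2q)^i\ge(1-q)^2\sum_{i<J}(i+1)q^i\longrightarrow1\qquad(J\to\infty).$$
So for each $\eta>0$, Proposition 10 with $J$ large shows that whp $\max_x\operatorname{sep}_x(t)\le q^2+\eta$. The matching lower bound is $\lambda^t\to q^2$.

Both distances are nonincreasing in $t$ and take values in $[0,1]$. Both limits are continuous and decrease from 1 to 0. Applying the convergence on a sufficiently fine finite grid of values of $c$ therefore gives uniformity over all $t\ge0$. ∎

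**Proof of Theorem 2.** We may assume that $c_0<2$. By (19), the identity $d_x(t)=\lambda^t/2$ follows once we show that
$$\psi_0(x,y)\big(h_t(x,y)-1\big)\ge0\qquad\text{for all }x,y. \tag{20}$$

First let $c(t)\in[c_0,2]$. On $\{D=0\}$ we have $H_c-1=-q^2$. On $\{D\ge1\}$ we have $H_c-1\ge f_1-1=q^2(1-2q)$. Both values are bounded away from zero, since $c_0>\log2$. So (3) with $p=\infty$ gives (20) whp for all these $t$.

For later times, put
$$r_t=h_t-1-\lambda^t\psi_0,\qquad \beta(t)=\lambda^{-t}\max_{x,y}|r_t(x,y)|.$$
The matrix $r_t/N$ is $P^t$ multiplied by the orthogonal projection onto $\{1,\chi\}^\perp$, and this projection commutes with $P$. Hence $r_{a+b}(x,y)=\langle r_a(x,\cdot),r_b(\cdot,y)\rangle_\pi$, which gives $\beta(a+b)\le\beta(a)\beta(b)$.

By (3) and (1), whp, uniformly for $c(t)\in[2,4]$,
$$\beta(t)\le\sum_{j\ge1}(2q)^j+o(1)\le\frac{2}{e^2-2}+o(1)<1.$$
Every integer $t\ge2n/\kappa$ is a sum of integers in $[2n/\kappa,4n/\kappa]$. Thus $\beta(t)<1$ for all such $t$, which implies (20). This proves the formula for $d_x(t)$.

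For the mixing time, apply this formula with $c_0$ strictly between $\log2$ and $\frac12\log\frac1{2\varepsilon_0}$. Let $\varepsilon\le\varepsilon_0$ and $t_*=\lceil\log(2\varepsilon)/\log\lambda\rceil$. Then $c(t_*)\ge c_0$, so $d_x(t_*)=\lambda^{t_*}/2\le\varepsilon$. For $t<t_*$ we have $d_x(t)\ge\lambda^t/2>\varepsilon$. Hence $t_{\rm mix}(\varepsilon)=t_*$.

Every eigenvalue $\mu\ne1$ of $P$ satisfies $|\mu|^t\le2\max_xd_x(t)$, as one sees by evaluating an eigenfunction at a point of maximal modulus. So $|\mu|\le\lambda$, and the absolute relaxation time is $1/(1-\lambda)=n/(2\kappa)$.

Finally, for $c<\log2$ we have $\Phi(c)\ge\varphi_2(c)=q^2(1+2q)/4>q^2/2$. By Theorem 1, the formula for $d_x$ fails whp at such times, and the formula for $t_{\rm mix}(\varepsilon)$ fails whp for each fixed $\varepsilon\in(1/8,1)$. ∎

## 6. The cover time

**Proof of Theorem 4.** Laziness doubles the expected cover time, so let $\kappa=1$.

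*Hitting times.* Let $1=\mu_1>\mu_2\ge\dots\ge\mu_N$ be the eigenvalues of $P$, with $\ell^2$-orthonormal eigenvectors $e_i$. By [3], $\mu_2=1-2/n$ for every twisted hypercube. For a connected regular graph, the expected hitting time of $y$ from $x$ is [9, Theorem 3.1]
$$\mathcal H(x,y)=N\sum_{i\ge2}\frac{e_i(y)^2-e_i(x)e_i(y)}{1-\mu_i}.$$
The absolute values of the numerators sum to at most 2.

With $L=n^2$, write
$$\frac1{1-\mu}=\sum_{t<L}\mu^t+\frac{\mu^L}2+\frac{\mu^L(1+\mu)}{2(1-\mu)}.$$
On $[0,1-2/n]$ the last term is at most $ne^{-2n}$. On $[-1,0]$ its absolute value is at most $|\mu|^L(1-|\mu|)\le1/L$. Setting $\Delta_t=P^t(y,y)-P^t(x,y)$, we get
$$\mathcal H(x,y)/N=\sum_{t<L}\Delta_t+\tfrac12\Delta_L+O(n^{-2}).$$

Let $x\ne y$, and let $k$ be the highest coordinate in which they differ. A path of length two between them must use a type-$k$ edge, so its middle vertex is $M_kx$ or $M_ky$. Thus
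$$\Delta_0=1,\qquad\Delta_1=-\mathbf 1_{\{x\sim y\}}/n,\qquad\Delta_2=1/n+O(n^{-2}).$$
The largest entry of $P^t$ is nonincreasing in $t$. So Lemma 5, applied at times 3 and 8, gives
$$\sum_{t=3}^L|\Delta_t|=O\big((\log n/n)^{3/2}+n^2(\log n/n)^4\big)=o(1/n).$$
Therefore, uniformly over $x\neq y$,
$$\mathcal H(x,y)=N\Big(1+\frac{1-\mathbf 1_{\{x\sim y\}}}n+o(1/n)\Big). \tag{21}$$

*Covering.* We use the random ordering argument of Matthews [10]. Let $v_1,\dots,v_{N-1}$ be a uniform ordering of the vertices other than the starting point, independent of the walk $X$. Let $T_i$ be the first time by which $v_1,\dots,v_i$ have all been visited, with $T_0=0$.

The event $F_i=\{T_i>T_{i-1}\}$ says that $v_i$ is the last of $v_1,\dots,v_i$ to be visited, so it has probability $1/i$. By the strong Markov property and (21),
$$\begin{aligned}\mathbb ET_{N-1}&=\sum_{i<N}\mathbb E\big[\mathbf 1_{F_i}\mathcal H(X_{T_{i-1}},v_i)\big]\\&=N\Big(1+\frac{1+o(1)}n\Big)\sum_{i<N}\frac1i-\frac Nn\sum_{i<N}\mathbb P(F_i,\ v_i\sim X_{T_{i-1}}).\end{aligned}$$

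Given the walk and $v_1,\dots,v_{i-1}$, the vertex $v_i$ is uniform among $N-i$ vertices. So the $i$-th probability in the last sum is at most $\min\{1/i,\,n/(N-i)\}$. Splitting at $i=N/n$ shows that this sum is $O(\log n)$.

Since $\sum_{i<N}1/i=n\log2+\gamma+o(1)$, we conclude that
$$\mathbb ET_{N-1}=N\big((n+1)\log2+\gamma+o(1)\big).\qquad∎$$
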